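\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\diam}{diam}

\title{The maximal length of combinatorial segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Combinatorial segment, Hirsch bound, Normal complex, Simplicial polytope, Partition}
\subjclass[2020]{Primary 52B05; Secondary 90C60}

\begin{document}

\begin{abstract}
Combinatorial segments are the dual paths with which Adiprasito and Benedetti proved the Hirsch bound for flag normal complexes. Labb\'e, Manneville and Santos showed that in simplicial $d$-polytopes with $n\gg d^2$ vertices their length can approach the Larman bound $2^{d-3}n$. We treat the whole range of $n$ and $d$. We bound the length of every segment in a normal complex by an explicit sum $U_d(n-d)$ over partitions into distinct parts, and we construct Hirsch polytopes with segments of length $U_d(n-d)^{1-o(1)}$. For example, the maximal length for $n=2d$ is $\exp\big((\pi/\sqrt3+o(1))\sqrt d\,\big)$. For normal complexes the bound is attained with $d-2$ additional vertices. We also lower from $N+2d^2+O(d)$ to $N+d^2/2+O(d)$ the number of vertices of a vertex-decomposable polytope in which all segments between two facets have length at least $2^{d-3}N$, and we show that $N+d^2/4$ vertices are necessary for large $N$ and $d\ge4$.
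\end{abstract}

\maketitle

\section{Introduction}

A simplicial $d$-polytope with $n$ vertices is \emph{Hirsch} if its dual graph has diameter at most $n-d$. Not all polytopes are Hirsch~\cite{Santos-hirsch}, and a disproof of the polynomial Hirsch Conjecture has recently been reported (see~\cite[Section~1]{CW}). Flag polytopes, and more generally flag normal complexes, do satisfy the bound. Adiprasito and Benedetti~\cite{AB} proved this by joining any two facets by a recursively defined path, called a \emph{combinatorial segment}. These paths exist in every normal complex, flag or not, and this article is about the following question:
\begin{quote}
\emph{How long can a combinatorial segment be in a simplicial $d$-polytope, or in a normal $(d-1)$-complex, with $n$ vertices?}
\end{quote}

The known upper bounds are of the type found by Larman~\cite{Larman} and Barnette~\cite{Barnette} for diameters. Segments have length at most $2^{d-2}n$ in normal complexes and at most $2^{d-3}n$ in polytopes~\cite[Theorem~3.5]{LMS}. Benedetti and Menara recently improved the first bound to $2^{d-2}(n-d)$~\cite[Main Theorem~B and its proof]{BM}. The best lower bound that we know of is the following.

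\begin{theorem}[Labb\'e--Manneville--Santos {\cite[Theorem~4.5]{LMS}}]\label{thm:LMS}
For $d\ge2$ and $N\ge4$, some vertex-decomposable simplicial $d$-polytope with $N+2d^2+O(d)$ vertices has two facets between which all combinatorial segments have length at least $2^{d-3}N$.
\end{theorem}

This answers the question when $n\gg d^2$. For $n=2d$, say, the bounds that follow from these results are about $2^{\sqrt{d/2}}$ and $2^d$. A related exponential bound for coherent monotone paths, also on polytopes of size $\Theta(d^2)$, is due to Black and Xue~\cite{BX}.

We show that the answer is governed by the function
\begin{equation}\label{eq:U}
U_d(m):=\sum_{A\subseteq\{2,\dots,d-1\}}(m-\Sigma A)_+ ,
\end{equation}
where $\Sigma A$ is the sum of the elements of $A$ and $x_+=\max\{x,0\}$. Section~\ref{sec:segments} recalls the definitions, and Section~\ref{sec:upper} proves the upper bound.

\begin{theorem}[See Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}]\label{thm:upper-intro}
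In a normal $(d-1)$-complex with $n$ vertices, every combinatorial segment has length at most
\[
U_d(n-d)\ \le\ (n-d)\min\big\{2^{d-2},\,e^{\pi\sqrt{(n-d)/3}}\big\}.
\]
A simplicial $d$-polytope with a segment of length at least $2^{d-3}N$, where $N\ge\binom d2$, has at least $N+(d^2+3d-10)/4$ vertices.
\end{theorem}

Thus segments are subexponential in $n-d$, and a quadratic term in Theorem~\ref{thm:LMS} cannot be avoided. In Section~\ref{sec:lower} we show that the bound is nearly exact for normal complexes, and we divide that quadratic term by four.

\begin{theorem}[See Theorem~\ref{thm:normal}]
For $n\ge2d\ge4$, some normal $(d-1)$-complex with $n$ vertices has a segment of length at least $U_d(n-2d+2)$.
\end{theorem}

\begin{theorem}[See Theorem~\ref{thm:vd}]\label{thm:vd-intro}
For $d\ge2$ and even $N\ge4$, some vertex-decomposable simplicial $d$-polytope with $N+(d^2+5d-10)/2$ vertices has two facets between which all combinatorial segments have length at least $2^{d-3}N$.
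\end{theorem}

The segments in Theorem~\ref{thm:vd-intro} involve no ties, and for such segments the term $d^2/2$ is optimal (Proposition~\ref{prop:ties}). Our main result, proved in Section~\ref{sec:sharp}, is that segments with ties reach the upper bound in polytopes, up to a factor $1-o(1)$ in the exponent.

\begin{theorem}[See Theorem~\ref{thm:sharp} and Corollary~\ref{cor:sharp}]\label{thm:sharp-intro}
As $n-d\to\infty$, and uniformly in $d\ge2$, the maximal length of a combinatorial segment between two facets of a simplicial $d$-polytope with at most $n$ vertices is
\[
U_d(n-d)^{1-o(1)} ,
\]
and this remains true for Hirsch polytopes. In particular, the maximal length is $\exp\big((\pi/\sqrt3+o(1))\sqrt{n-d}\,\big)$ if $n-d=o(d^2)$. For $n=\lfloor\alpha d^2\rfloor$ it is $2^{(1-o(1))d}$ if and only if $\alpha\ge1/4$.
\end{theorem}

Our upper bound refines the counting by layers of~\cite{Larman,LMS,BM}. Theorem~\ref{thm:vd-intro} uses the idea from~\cite{LMS} of doubling a path by a one-point suspension. Theorem~\ref{thm:sharp-intro} needs a different construction, since the two halves of an extremal segment live in links of different sizes. We take fiber products of simple polytopes over a line, in the spirit of the deformed products of~\cite{AZ}. What remains open is stated in Remark~\ref{rem:open}.

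\section{Combinatorial segments}\label{sec:segments}

\subsection{Preliminaries on complexes and polytopes}

All complexes are finite and pure. The \defn{rank} of a complex is the number of vertices in a facet. Two facets are adjacent in the \defn{dual graph} if they differ in one vertex. A complex is \defn{normal} if the facets containing any given face are connected in the dual graph. Links of normal complexes are normal. Distances between vertices are taken in the $1$-skeleton. We identify a simplicial $d$-polytope with its boundary, a normal pseudomanifold without boundary of rank $d$.

The \defn{one-point suspension} of $C$ at a vertex $z$ replaces $z$ by two vertices $u,v$. A facet $F\not\ni z$ gives the facets $F\cup u$ and $F\cup v$, and a facet $F\ni z$ gives $(F\ssm z)\cup\{u,v\}$. Hence $\lk(u)$ is $C$ with $z$ renamed $v$, and symmetrically. To \defn{stack} a vertex on a facet is to subdivide this facet stellarly. Joins, one-point suspensions and stellar subdivisions preserve polytopality. They also preserve vertex-decomposability, and vertex-decomposable complexes are Hirsch~\cite[Section~2]{PB}. Polygons and boundaries of simplices are vertex-decomposable. We need nothing else about this notion.

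The \defn{excess} of a simplicial $d$-polytope $C$ with $n$ vertices is $\ex(C)=\diam(C)-(n-d)$, where $\diam$ refers to the dual graph. It is additive under joins. It equals $0$ for a simplex and $2-k$ for a $2k$-gon. Stacking raises the diameter by $0$ or $1$. So it does not increase the excess, and undoing it increases the excess by at most one.

\subsection{Segments, anchors and pieces}

The following definition comes from~\cite{AB}. The paths it describes are the \emph{monotone conservative paths} of~\cite[Section~2]{LMS}.

\begin{definition}\label{def:segment}
Let $C$ be normal of rank $d$, let $F$ be a facet and let $S$ be a nonempty set of vertices. A \defn{(combinatorial) segment from $F$ to $S$} is the trivial path if $F$ meets $S$. Otherwise, for $d=1$, it is a step from $F$ to a vertex of $S$. For $d\ge2$, let $V_i$ be the set of vertices at distance $i$ from $S$, and let $\ell$ be the least index such that $F$ meets $V_\ell$. Choose $x_\ell\in F\cap V_\ell$. For $i=\ell,\dots,1$, follow a segment in $\lk(x_i)$ from the current facet to the set of neighbors of $x_i$ in $V_{i-1}$. The facet reached has exactly one vertex in $V_{i-1}$, and this vertex is $x_{i-1}$.

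A \defn{segment from $F$ to a facet $F'$} is a segment from $F$ to the set $F'$, followed by a segment in $\lk(x_0)$ from the current facet to the facet $F'\ssm x_0$. If $F$ meets $F'$, then $x_0$ is any common vertex.
\end{definition}

Here we identify the facets of $\lk(x)$ with the facets of $C$ containing $x$. The $x_i$ are the \defn{anchors}, and the subpaths in their links are the \defn{pieces}. Each piece can be chosen freely once the previous ones are fixed.

\begin{remark}\label{rem:join}
Let $F,F'$ be disjoint facets of $C$ and let $E$ be a facet of $K$. The segments from $F\cup E$ to $F'\cup E$ in the join $C*K$ are those from $F$ to $F'$ in $C$, with $E$ added. Taking the boundary of a simplex for $K$, we can raise the dimension of any example at will, while $n-d$ grows only by one.
\end{remark}

We also speak of segments in a simple polytope $X$, meaning segments in its dual. They are edge paths in $X$. Anchors and targets are then facets of $X$, two facets are neighbors if they intersect, and links correspond to faces. Stacking corresponds to truncating a vertex.

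\section{Upper bounds for the length of combinatorial segments}\label{sec:upper}

\subsection{A bound by partitions into distinct parts}

By~\eqref{eq:U}, we have $U_2(m)=m_+$ and, for $d\ge3$,
\begin{equation}\label{eq:rec}
U_d(m)=U_{d-1}(m)+U_{d-1}(m-d+1).
\end{equation}

\begin{lemma}\label{lem:convex}
Let $d\ge3$ and $0\le m_1,\dots,m_k\le m$. If $k=1$ or $\sum m_i\le2m-d+1$, then $\sum U_{d-1}(m_i)\le U_d(m)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rec}, it suffices to show $\sum(m_i-c)_+\le(m-c)_++(m-d+1-c)_+$ for $c\ge0$. This is clear if at most one term on the left is positive. Otherwise the left side is at most $\sum m_i-2c$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $C$ be a normal complex of rank $d\ge2$ with $n$ vertices. Every segment in $C$, to a set or to a facet, has length at most $U_d(n-d)$. If $C$ is a pseudomanifold without boundary, the length is also at most $\frac12U_d(n-d+2)$.
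\end{theorem}

\begin{proof}
Let $V$ be the vertex set. Define the \defn{size} of a segment as $\mu=|V\ssm S|+1-d$ if it goes to a set $S$, and as $\mu=n-d$ if it goes to a facet. In both cases $\mu\le n-d$. Put $(\kappa,\nu)=(1,0)$ for the first statement and $(\kappa,\nu)=(\frac12,2)$ for the second. We prove by induction on $d$ that the length is at most $\kappa\,U_d(\mu+\nu)$. We may assume that the segment is not trivial.

Let $d=2$. A segment to a set has length $\ell$. There are at least $\ell+1$ vertices outside $S$, and at least $2\ell$ if $C$ is a cycle. A segment to a facet has length $\ell+1$. In this case $n\ge\ell+3$, and $n\ge2\ell+2$ if $C$ is a cycle. The claim follows.

Let $d\ge3$ and $1\le i\le\ell$. In the facet where $x_{i-1}$ first appears, the other $d-1$ vertices lie in $V_i$. Hence $|V_i|\ge d-1$. The vertices of $\lk(x_i)$ outside its target lie in $(V_i\cup V_{i+1})\ssm x_i$. So the piece anchored at $x_i$ has size at most
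\[
\mu_i:=|V_i|+|V_{i+1}|+1-d,\qquad\text{and}\qquad0\le\mu_i\le\mu .
\]
Note that $1-d+\nu\le0$. If the target is a set and $\ell\ge2$, then
\begin{equation}\label{eq:set}
\sum_{i=1}^\ell(\mu_i+\nu)\le2|V\ssm S|-|V_1|-|V_{\ell+1}|+2(1-d+\nu)\le2(\mu+\nu)-(d-1)-|V_{\ell+1}| .
\end{equation}
If the target is a facet, then $|V_0|=d$ and $\mu=\sum_{i\ge1}|V_i|$. There is one more piece, in $\lk(x_0)$, of size at most $\mu_0:=|V_1|\le\mu$. For $\ell\ge1$ we get
\begin{equation}\label{eq:facet}
\sum_{i=0}^\ell(\mu_i+\nu)\le2\mu-|V_{\ell+1}|+\nu+(1-d+\nu)=2(\mu+\nu)-(d-1)-|V_{\ell+1}| .
\end{equation}
In the remaining cases there is a single piece. The induction hypothesis and Lemma~\ref{lem:convex} finish the proof.
\end{proof}

\begin{corollary}\label{cor:upper}
For $m\ge1$ we have $U_d(m)\le m\min\{2^{d-2},e^{\pi\sqrt{m/3}}\}$. If a simplicial $d$-polytope with $n$ vertices has a segment of length at least $2^{d-3}N$ with $N\ge\binom d2$, then $n\ge N+(d^2+3d-10)/4$.
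\end{corollary}

\begin{proof}
Each of the $2^{d-2}$ terms of~\eqref{eq:U} is at most $m$. For $\theta>0$, the number of nonzero terms is at most
\[
e^{\theta m}\prod_{j\ge1}(1+e^{-\theta j})\le\exp\Big(\theta m+\int_0^\infty\log(1+e^{-\theta x})\,dx\Big)=\exp\Big(\theta m+\frac{\pi^2}{12\theta}\Big).
\]
Take $\theta=\pi/\sqrt{12m}$.

For the second statement, put $m=n-d+2$. Then $2^{d-2}N\le U_d(m)\le2^{d-2}m$, so $m\ge\binom d2$. Therefore no term of~\eqref{eq:U} vanishes, and $U_d(m)=2^{d-2}\big(m-(d^2-d-2)/4\big)$.
\end{proof}

\subsection{Refined bound for segments without ties}

Call a segment \defn{tie-free} if $F\cap V_\ell$ is a single vertex whenever Definition~\ref{def:segment} is applied, at any depth of the recursion, with $\ell\ge1$ and rank at least three.

\begin{proposition}\label{prop:ties}
A tie-free segment in a simplicial $d$-polytope with $n$ vertices has length at most $\max_{2\le k\le d}2^{k-3}\big(n-d+3-\binom k2\big)$.
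\end{proposition}

\begin{proof}
Let $W_d(m)=\max_{2\le k\le d}2^{k-2}\big(m+1-\binom k2\big)_+$. This function is convex and vanishes at $0$. It satisfies $W_2=U_2$ and $W_d(m)\ge\max\{W_{d-1}(m),2W_{d-1}(m-d+1)\}$. We repeat the proof of Theorem~\ref{thm:upper} with $W$ in place of $U$.

Suppose there are at least two pieces, and put $m'=\mu+\nu-d+1$. Since there is no tie, $|V_{\ell+1}|\ge d-1$. Thus the sums~\eqref{eq:set} and~\eqref{eq:facet} are at most $2m'$. Each term is at most $m'$: in~\eqref{eq:set} it omits $V_1$ or $V_{\ell+1}$, and in~\eqref{eq:facet} we have $\mu_0\le\mu-|V_{\ell+1}|$ and $\mu_i\le\mu+1-d$ for $i\ge1$. By convexity, $\sum W_{d-1}(\mu_i+\nu)\le2W_{d-1}(m')\le W_d(\mu+\nu)$.
\end{proof}

\section{Long combinatorial segments with few vertices}\label{sec:lower}

\subsection{A normal complex with almost longest segments}

The recursion~\eqref{eq:rec} suggests gluing two links of different sizes, which share as many vertices as possible.

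\begin{theorem}\label{thm:normal}
For $m\ge d\ge2$ there is a normal complex of rank $d$ with $m+d$ vertices, among them $z$ and $t$, such that:
\begin{enumerate}
\item $z$ and $t$ lie in only one facet each, and these facets $F_z$ and $F_t$ are disjoint;
\item some path of length at least $U_d(m-d+2)$ is a segment from $F_z$ both to $\{t\}$ and to the facet $F_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d=2$ take a path. Let $d\ge3$. Let $B$ be the complex for the parameters $(m-1,d-1)$, with special vertices $u,t$ in the roles of $z,t$. Its segment has length at least $U_{d-1}(m-d+2)$. Let $A$ be the complex for $(m-d+1,d-1)$ if $m\ge2d-2$, and two adjacent facets of rank $d-1$ otherwise. In both cases $A$ has at most $m$ vertices, and it has vertices $z,v$, each in only one facet, with a segment of length at least $U_{d-1}(m-2d+3)$ from the facet of $z$ to $\{v\}$.

The complex $B$ has $m-2$ vertices that differ from $u$ and are not in the facet of $t$. Identify the vertices of $A$ other than $z,v$ with distinct such vertices, so that the neighbors of $v$ in $A$ become the neighbors of $u$ in $B$. This gives $m+d$ vertices in all. Let $R$ be the set of those other than $u,v,z,t$. Let $C$ be the union of $u*A$, of $v*B$, and of all $d$-subsets of $R$. Only one facet contains $u$ and $v$. We have $\lk(u)=A$ and $\lk(v)=B$, and (1) holds.

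The facets containing a face that meets $\{u,v,z,t\}$ are connected, because $A$ and $B$ are normal. Let now $\sigma\subseteq R$. The facets that contain $\sigma$ and have at least $d-1$ vertices in $R$ are connected through the $d$-subsets of $R$, or are pairwise adjacent if $|R|=d-1$. Three facets have fewer vertices in $R$, namely $F_z$, $F_t$ and the facet containing $uv$. Since $B$ is normal, each of the last two is adjacent to a facet of $v*B$ that has $d-1$ vertices in $R$ and contains all of its vertices in $R$. In the same way $F_z$ is adjacent to such a facet of $u*A$, or to the facet containing $uv$. Hence $C$ is normal.

Finally, $u\in F_z$ and $v$ is the only neighbor of $u$ in $F_t$. So the segment of $A$, anchored at $u$, followed by the segment of $B$, anchored at $v$, is a segment to both targets. Its length is given by~\eqref{eq:rec}.
\end{proof}

\subsection{A vertex-decomposable polytope in which every segment is long}

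Let $E=(v_1,\dots,v_j)$ be an ordered facet of a polytope $K$ of rank $j\ge2$. To \defn{cap} $K$ at $E$, subdivide the face $\{v_1,\dots,v_i\}$ stellarly with a new vertex $c_i$, for $i=j,j-1,\dots,2$ in this order. Then stack a vertex, the \defn{tip}, on the facet $\{v_1,c_2,\dots,c_j\}$. This adds $j$ vertices, and it has two immediate properties:
\begin{enumerate}
\item[(C1)] Only the star of the edge $v_1v_2$ is modified, and every old neighbor of a new vertex lies in this star.
\item[(C2)] For $j\ge3$, the new link of $v_1$ is $\lk_K(v_1)$ capped at $(v_2,\dots,v_j)$, with $v_2$ renamed $c_2$.
\end{enumerate}

Fix $L\ge2$. We define polytopes $K_j$ of rank $j$, each with an ordered facet $E_j$ and a vertex $z_j$ that is neither equal nor adjacent to the first vertex of $E_j$. We denote by $S_j$ the result of capping $K_j$ at $E_j$, and by $t_j$ its tip.
\begin{itemize}
\item $K_2$ is a $2L$-gon, $E_2$ is an edge, and $z_2$ is opposite to the first vertex of $E_2$. Thus $S_2$ is a $(2L+2)$-gon in which $z_2$ and $t_2$ are opposite.
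\item To get $K_{j+1}$, take the one-point suspension of $K_j$ at $z_j$, with new vertices $u,v$, and cap it at $(u,E_j)$. Let $z_{j+1}$ be the tip of this cap, and let $E_{j+1}=(v,E_j)$.
\end{itemize}
The saving over~\cite{LMS} comes from suspending $K_j$ rather than $S_j$: the facet $E_j$ is left intact, and each step adds only one cap.

Let $e$ be the first vertex of $E_j$. Since $z_j$ is not adjacent to $e$, the set $\{u,v,e\}$ is not a face of the suspension. By (C1) the two caps of $S_{j+1}$, at $(u,E_j)$ and at $(v,E_j)$, do not interact. In particular, $S_{j+1}$ has a symmetry exchanging them. Let $P$ consist of $u$ and the vertices of its cap, and let $Q$ consist of $v$ and the vertices of its cap. Then:
\begin{enumerate}
\item[(a)] $P$ is $z_{j+1}$ with its neighbors, $Q$ is $t_{j+1}$ with its neighbors, and $uv$ is the only edge between $P$ and $Q$.
\item[(b)] By (C2), $\lk(u)\cong S_j$ with $(v,z_{j+1})$ corresponding to $(z_j,t_j)$. Likewise $\lk(v)\cong S_j$ with $(u,t_{j+1})$ corresponding to $(z_j,t_j)$. The two isomorphisms agree on $\lk(uv)$.
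\end{enumerate}
In $S_2$, call \defn{good} the edges containing $z_2$ or $t_2$. In $S_{j+1}$, a good facet at $z_{j+1}$ is $u$ together with a good facet at $t_j$ in $\lk(u)$. A good facet at $t_{j+1}$ is $v$ together with a good facet at $t_j$ in $\lk(v)$.

\begin{lemma}\label{lem:double}
Let $F$ be a good facet of $S_j$ at one of $z_j,t_j$. Every segment from $F$ to the other vertex has length $2^{j-2}L$ and ends in a good facet. Every segment from $F$ to a good facet at the other vertex has length at least $2^{j-2}L$.
\end{lemma}

\begin{proof}
This is clear in the polygon $S_2$. In $S_{j+1}$ we may assume by symmetry that $u\in F\subseteq P$. The target is $\{t_{j+1}\}$ or a facet contained in $Q$ and containing $v$. By (a), $u$ is the only vertex of $F$ closest to the target, and $v$ is its only closer neighbor. By (b), the first piece is a segment in $S_j$ from a good facet at $t_j$ to $\{z_j\}$. It has length $2^{j-2}L$ and ends in a good facet at $z_j$. The rest is a segment in $\lk(v)\cong S_j$ from this same good facet to $\{t_j\}$, or to a good facet at $t_j$. Apply the induction hypothesis again.
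\end{proof}

\begin{theorem}\label{thm:vd}
For $d\ge2$ and $L\ge2$, the polytope $S_d$ is vertex-decomposable and has $2L+(d^2+5d-10)/2$ vertices. It has two disjoint facets such that every segment between them, in either direction, is tie-free and has length at least $2^{d-2}L$.
\end{theorem}

\begin{proof}
The polytope $S_d$ is obtained from a polygon by one-point suspensions and stellar subdivisions. It has $2L+\sum_{j=2}^{d-1}(j+2)+d$ vertices. Take good facets at $z_d$ and $t_d$, and use Lemma~\ref{lem:double} and its proof.
\end{proof}

\begin{corollary}\label{cor:range}
Let $d\ge2$ and $m\ge16$. Some vertex-decomposable simplicial $d$-polytope with at most $d+m$ vertices has two facets between which every segment has length at least $2^{k-5}m$, where $k=\min\{d,\lfloor\sqrt m\rfloor\}$. If $d\ge\sqrt{2m}$, the same holds with the length $2^{\sqrt{2m}-4}$.
\end{corollary}

\begin{proof}
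By Remark~\ref{rem:join}, we can use $S_k$ whenever $k\le d$ and $2L+(k^2+3k-10)/2<m$. For the first statement take $L=\lfloor3m/16\rfloor\ge m/8$, and note that $(k^2+3k-10)/2<5k^2/8$. For the second take $L=2$ and $k=\lfloor\sqrt{2m}\rfloor-2$.
\end{proof}

\section{Hirsch polytopes that attain the upper bound}\label{sec:sharp}

The inductive step of this section raises the rank from $j$ to $j+s+2$. It uses about $rj$ new vertices and multiplies the length by about $\binom sr$. We first attach two long tubes to the given polytope. We then build a second polytope, whose number of facets depends only on $s$, with a path along which a linear function oscillates. In the fiber product of the two, a segment runs back and forth through the tubes and crosses the given polytope many times.

\subsection{Tubes and bridges}

The \defn{tube} of rank $j$ on a list $u_0,\dots,u_N$ is the boundary of the ball with facets $\{u_g,\dots,u_{g+j}\}$. Each face of the tube lies within $j+1$ consecutive vertices. For $j\ge3$, two vertices are adjacent if and only if their indices differ by at most $j$, and the link of $u_g$ is the tube of rank $j-1$ on the list of its neighbors.

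The next lemma gives control on the end of a segment, whatever its beginning.

\begin{lemma}\label{lem:tube}
In a tube of rank $j\ge2$, let $S=\{u_h,\dots,u_N\}$, and let $F$ be a facet whose vertices have indices less than $h-j$. Some segment from $F$ to $S$ ends in a facet containing the $j-2$ vertices $u_{h-j},\dots,u_{h-3}$.
\end{lemma}

\begin{proof}
There is nothing to prove for $j=2$. Let $j\ge3$ and $g=h-j$, so that $V_1=\{u_g,\dots,u_{h-1}\}$. Follow any segment until the anchor $x_1\in V_1$ appears, in a facet $F'$. The other $j-1$ vertices of $F'$ have indices less than $g$. Hence $x_1$ is $u_g$ or $u_{g+1}$.

If $x_1=u_g$, the last piece goes to $\{u_h\}$ in the tube $\lk(u_g)$. By induction it can be chosen to end in a facet containing $u_{g+1},\dots,u_{h-3}$.

If $x_1=u_{g+1}$, then $F'$ contains $y=u_{g+1-j}$. Both $\{y,u_g,u_{g+1}\}$ and $\{u_g,u_{g+1},u_h\}$ are faces, and no vertex of index less than $g$ is adjacent to $S$. So in $\lk(u_{g+1})$ we may take $y$ as the first anchor, at distance two from the target, and the next anchor is $u_g$. When $u_g$ appears, the vertices other than $u_g,u_{g+1}$ have indices less than $g$. We are done if $j\le4$. Otherwise apply induction in the tube $\lk(u_gu_{g+1})$, with target $\{u_h\}$, to obtain $u_{g+2},\dots,u_{h-3}$ as well.
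\end{proof}

\begin{definition}
A \defn{bridge} of rank $j\ge2$ and \defn{span} $\lambda$ is a simplicial $j$-polytope $C$ with two vertices $z,t$ at distance at least three, such that:
\begin{enumerate}
\item $C$ is obtained from a polytope $C^\circ$ by stacking $z$ on a facet $\{p_1,\dots,p_j\}$;
\item from each of the two facets containing $z,p_1,\dots,p_{j-2}$, there is a segment to $\{t\}$ of length at least $\lambda$.
\end{enumerate}
\end{definition}

For example, a hexagon is a bridge of span $2$.

Let $C$ be a bridge of rank $j$ with $n$ vertices, put $J=j+1$, and let $a,b\ge1$. Let $Y$ be the join of $C^\circ$ with two points $x,\bar x$. Put $(u_1,\dots,u_J)=(p_1,\dots,p_j,x)$. Let $(w_{-j},\dots,w_0)$ be a facet of $Y$ that contains $\bar x$ and has $w_0=t$. Now
\begin{itemize}
\item for $g=0,-1,\dots,-(a+1)J-1$, stack a vertex $u_g$ on $\{u_{g+1},\dots,u_{g+J}\}$;
\item for $g=1,\dots,bJ$, stack a vertex $w_g$ on $\{w_{g-J},\dots,w_{g-1}\}$.
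\end{itemize}
Call the resulting polytope $D(a,b)$. It has rank $J$, it has $n+3+(a+b+1)J$ vertices, and its excess is at most $\ex(C)+1$. In it $\lk(x)=C$, with $z=u_0$. The last vertices stacked on the two sides are the \defn{bottom} and the \defn{top}. Their sets of neighbors are $B_{-a}$ and $B_b$, where for $k\ge1$ we define the pairwise disjoint \defn{blocks}
\[
B_{-k}=\{u_g:-(k+1)J\le g<-kJ\},\qquad B_k=\{w_g:(k-1)J\le g<kJ\}.
\]

\begin{lemma}\label{lem:wrap}
Let $C$ have span $\lambda$. From every facet of $D(a,b)$ containing the bottom, there is a segment to the top that has a piece anchored at $x$ of length at least $\lambda$.
\end{lemma}

\begin{proof}
We compute the distances to the top. The vertex $t$ is at distance $b$. Any other vertex of $Y$ is at distance $b+1$ if it is adjacent to $t$, and is further away if not. Thus $x$ is at distance $b+1$, and $t$ is its only closer neighbor. The vertices $u_0,\dots,u_j$ are at distance $b+2$, and $x$ is the only closer neighbor of $u_0$.

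The vertices $u_g$ with $g\le0$ have the same stars as in the tube on the list of all the $u_g$. So we may begin with any segment of this tube that goes to $\{u_0,\dots,u_J\}$. By Lemma~\ref{lem:tube} we may choose it to end in a facet containing $u_{-J}$. The new anchor is then $u_0$. The next piece goes to $\{x\}$ in the tube $\lk(u_0)$, and starts in a facet with negative indices. By Lemma~\ref{lem:tube} again, we may choose it to end in a facet containing $p_1,\dots,p_{j-2}$. The following piece goes to $\{t\}$ in $\lk(x)=C$, from a facet containing $z,p_1,\dots,p_{j-2}$. It can be chosen of length at least $\lambda$.
\end{proof}

\begin{lemma}\label{lem:height}
There are a simple polytope $D$ dual to $D(a,b)$, an affine function $h$, and open intervals $I_{-a}<\dots<I_{-1}<I_1<\dots<I_b$ containing no value of $h$ at a vertex, such that:
\begin{enumerate}
\item the facets of $D$ that meet $h^{-1}(I_k)$ are those of $B_k$;
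\item for $k,k'\ge1$, $y\in I_{-k}$ and $y'\in I_{k'}$, the slab $D\cap\{y\le h\le y'\}$ is dual to $D(k,k')$, with bottom $h=y$ and top $h=y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a simple polytope dual to $D(1,1)$, the bottom and the top are disjoint facets. Make them parallel by a projective transformation, and let $h$ be constant on each and larger on the top. Lengthening the sequence $(w_g)$ by one vertex amounts to subdividing the edge between the top and its neighbor of least index. Dually, we truncate a ridge of the top facet, and this cut can be made arbitrarily close to the top. Perform these cuts in turn. When the neighbors of the top form $B_k$, choose $I_k$ below the top and above all vertices not on it, and make all later cuts above $I_k$. Proceed likewise at the bottom.
\end{proof}

\subsection{Zigzags and guides}

Consider triples $(\alpha,\beta,\gamma)$ of nonzero integers such that $\alpha\beta<0$ and $\gamma$ lies outside the closed interval between $\alpha$ and $\beta$. Let $\beta^-$ be $\beta$ moved one unit towards zero. We define sequences, called \defn{zigzags}, by $Z_0(\alpha,\beta,\gamma)=(\alpha,\gamma)$ and
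\[
Z_i(\alpha,\beta,\gamma)=Z'Z'',\qquad
Z'=\begin{cases}Z_{i-1}(\alpha,\beta^-,\beta)&\text{if }|\beta|\ge2,\\(\alpha,\beta)&\text{if }|\beta|=1,\end{cases}
\qquad Z''=Z_{i-1}(\beta,\alpha,\gamma).
\]
In the concatenation $Z'Z''$ the common term $\beta$ is written once. By induction, $Z_i(\alpha,\beta,\gamma)$ goes from $\alpha$ to $\gamma$, consecutive terms are distinct, and all terms but the last lie between $\alpha$ and $\beta$. Consequently:
\begin{enumerate}
\item[(Z1)] $\gamma\notin[\min Z',\max Z']$.
\item[(Z2)] For $i\ge2$, the two terms next to the junction of $Z'$ and $Z''$ lie on the same side of $\beta$.
\end{enumerate}

Fix real numbers $\theta_k$ increasing with $k$, and let $\varepsilon>0$ be less than half of each difference between them.

\begin{definition}
A \defn{guide} with tolerance $\varepsilon$ for a sequence $Z=(k_0,\dots,k_N)$ consists of a simple polytope $\Pi$, an affine function $G$, an edge path $q_0,\dots,q_N$, and a \defn{target} facet $T$ that contains $q_N$ and no other $q_l$, subject to two conditions.
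\begin{enumerate}
\item[(G1)] We have $|G(q_l)-\theta_{k_l}|<\varepsilon$ for all $l$, and $|G-\theta_{k_N}|<\varepsilon$ on $T$. On $\Pi$ we have $\theta_{\min Z}-\varepsilon<G<\theta_{\max Z}+\varepsilon$.
\item[(G2)] If $N>1$, then $Z=Z'Z''$ with $k_N\notin[\min Z',\max Z']$, and $\Pi$ has facets $A$ and $B$ that are guides for $Z'$ and $Z''$. Their function is $G$, their paths are the two parts of the path, and their targets are $A\cap B$ and $B\cap T$. Moreover, $B$ is the only facet of $\Pi$ that meets both $A$ and $T$.
\end{enumerate}
\end{definition}

Three observations will be used. First, being a guide is stable under small perturbations. Second, if $N>1$ or $\dim\Pi=1$, then no facet contains both $q_0$ and $q_N$. Indeed, for $N>1$ such a facet would be $B$, but $q_0\notin A\cap B$.

Third, a guide remains a guide when $q_0$ or $q_N$ is slightly truncated. The truncated vertex is replaced by the new vertex on the path, and in the case of $q_N$ the new facet becomes the target. This follows by induction from (G2). The facet that cuts off $q_0$ does not meet the target. The facet that cuts off $q_N$ does not meet $A$, and it meets only facets that met the old target.

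\begin{lemma}\label{lem:guide}
For every tolerance $\varepsilon$, the zigzag $Z_i(\alpha,\beta,\gamma)$ has a guide of dimension $i+1$ whose number of facets is bounded by a function of $i$ alone.
\end{lemma}

\begin{proof}
A sequence of two terms has a guide in every positive dimension, namely a prism over a simplex. This settles the case $i=0$. For $i\ge1$, take $i$-dimensional guides $A$ for $Z'$ and $B$ for $Z''$ with tolerance $\varepsilon/4$. Perturb their functions $G_A,G_B$ so that they are not constant on any edge. Add to $G_B$ a constant of absolute value less than $\varepsilon/2$, so that the last vertex of the path of $A$ and the first vertex of the path of $B$ have the same value $\theta$. At each of these two vertices choose affine coordinates $\xi\in\R^i$ in which the vertex is the origin, its cone is the positive orthant, and the path runs along the first axis. Then
\begin{align*}
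A&=\{\xi\ge0: f(\xi)\ge0\text{ for }f\in\mathcal F\},& G_A&=\theta+\textstyle\sum a_l\xi_l,\\
B&=\{\xi\ge0: g(\xi)\ge0\text{ for }g\in\mathcal G\},& G_B&=\theta+\textstyle\sum b_l\xi_l,
\end{align*}
where the affine functions in $\mathcal F$ and $\mathcal G$ are positive at the origin.

We can arrange that $a_l-b_l$ is a constant $c$ independent of $l$. This is trivial for $i=1$. For $i\ge2$, the numbers $a_1$ and $b_1$ have the same sign by (Z2). Suppose that at least as many $a_l$ as $b_l$ are positive, the other case being symmetric. Permute the axes $2,\dots,i$ of $B$ so that $b_l>0$ implies $a_l>0$. Then rescale the axes of both polytopes so that each pair $(a_l,b_l)$ is $(3,1)$, $(1,-1)$ or $(-1,-3)$.

For $\delta>0$ small and then $K$ large, consider the $(i+1)$-dimensional polyhedron of points $(\xi,\sigma,\rho)$ with
\[
\xi\ge0,\quad\sigma,\rho\ge0,\quad\textstyle\sum\xi_l=\delta+\sigma+\rho,\quad f(\xi)+K\rho\ge0\ \ (f\in\mathcal F),\quad g(\xi)+K\sigma\ge0\ \ (g\in\mathcal G).
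\]
Its facet $A'=\{\rho=0\}$ is $A$ truncated at the origin, and no inequality from $\mathcal G$ is tight on it. Its facet $B'=\{\sigma=0\}$ is $B$ truncated at the origin, and no inequality from $\mathcal F$ is tight on it. The two meet in the truncating simplex, and the two paths join at the vertex $\xi=(\delta,0,\dots,0)$. The function $G=G_A(\xi)-c\rho$ equals $G_A$ on $A'$ and $G_B+c\delta$ on $B'$.

Add three inequalities that are strict on $A'\cup B'$. One bounds $\sum\xi_l$, and the other two confine $G$ to a closed interval within the range required by (G1). All vertices of $A'$ and $B'$ are simple. Hence a small generic perturbation of the right-hand sides makes the polytope simple and only moves these two facets slightly. Finally, truncate the last vertex of the path, and let $T$ be the new facet.

By the observations above, $A'$ and $B'$ are guides with the required targets. The last vertex of the path of $B$ lies on none of the facets $\xi_l=0$, by the second observation. So a facet other than $B'$ and $T$ that meets $T$ comes from $\mathcal G$. Neither it nor $T$ meets $A'$. Together with (Z1), this gives (G2). The number of facets exceeds the sum of those of $A$ and $B$ by at most six.
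\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{prop:step}
For every even $s\ge2$ there is a constant $c(s)$ with the following property. Let $C$ be a bridge of rank $j$ and span $\lambda$ with $n$ vertices, and let $0\le r\le s$. Then there is a bridge $C'$ of rank $j+s+2$ and span $\frac{\lambda}{2(s+1)}\binom sr$, with at most $n+(r+4)(j+1)+c(s)$ vertices and with $\ex(C')\le\ex(C)+c(s)$.
\end{proposition}

\begin{proof}
\emph{The zigzag.} Let $Z=Z_{s+1}(b-1,-a,b)$, with $a\ge1$ and $b\ge2$ to be chosen. A word of length $s$ in the letters $\mathsf L,\mathsf R$ describes a descent in the recursive definition, to $Z'$ for $\mathsf L$ and to $Z''$ for $\mathsf R$. The letter $\mathsf L$ replaces $(\alpha,\beta)$ by $(\alpha,\beta^-)$, and $\mathsf R$ exchanges $\alpha$ and $\beta$. So the number $r_+$ of letters $\mathsf L$ applied to a positive $\beta$ depends only on the word. Among the words with $r$ letters $\mathsf L$, at least $\binom sr/(r+1)$ have the same $r_+$. Put $b=r_++2$ and $a=r-r_++1$, so that $a+b=r+3$.

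Along each of these words, $\mathsf L$ is never applied with $|\beta|=1$. The word therefore leads to a subsequence $Z_1(\alpha,\beta,\gamma)=(\alpha,\beta,\gamma)$, whose first step changes sign. Different words give different steps. Call \defn{rise} a step from a negative to a positive term. Since $Z$ starts and ends with positive terms, it has at least $\binom sr/(2(s+1))$ rises, and its first step is not one of them. Since $s$ is even, its last step is $(-a,b)$.

\emph{The polytope.} Take $D$, $h$ and $I_k$ from Lemma~\ref{lem:height}, and let $\theta_k$ be the midpoint of $I_k$. Let $(\Pi,G)$ be a guide for $Z$ of dimension $s+2$, with tolerance less than half the length of each $I_k$. After a perturbation, $G$ and $h$ have no common value at vertices. Then
\[
X=\{(q,y)\in\Pi\times D: G(q)=h(y)\}
\]
is a section of a simple polytope by a hyperplane that avoids its vertices. It is thus simple, of dimension $j+s+2$. Its nonempty faces are the sections of the faces $\Phi\times\Psi$ such that $G(\Phi)$ meets $h(\Psi)$. For a nonempty face $\Phi$ of $\Pi$, the section $X_\Phi$ of $\Phi\times D$ is nonempty. If $e$ is an edge of the path, $X_e$ is affinely equivalent to a slab of $D$.

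\emph{Claim.} Let $\Phi$ be $\Pi$ or one of the guides nested in it by (G2), with target $T$ and path from $q$ to $q'$. From every vertex of $X_q$ there is a segment in $X_\Phi$ to $\{X_T\}$ that ends in $X_{q'}$, and whose length is at least $\lambda$ times the number of rises along this path.

Suppose first that the path is a single edge $e$. The facets of $\Phi$ containing $e$ give facets of $X_\Phi$ that contain the starting vertex and meet $X_T$. They are at distance one from the target, so we can take them one after the other as nested anchors. This leaves us with a segment in the slab $X_e$, with target $X_{q'}$. For a rise we choose it by Lemmas~\ref{lem:wrap} and~\ref{lem:height}(2), and otherwise arbitrarily.

Suppose now that (G2) applies, with facets $A,B$, and let $k$ be the last term of the sequence. Since $G(T)\subseteq I_k$, a facet of $X_\Phi$ that meets $X_T$ comes from a facet of $\Phi$ meeting $T$ or from a facet $w\in B_k$ of $D$. In the second case the interval $h(w)$ meets $I_k$ and no other $I_{k'}$. As $k\notin[\min Z',\max Z']$, it is disjoint from $G(A)$, by (G1) for $A$. Hence $X_B$ is the only facet that meets both $X_A$ and $X_T$. The starting vertex lies in $X_A$ and not in $X_B$, so none of the facets through it meets $X_T$. We may therefore take $X_A$ as the first anchor, at distance two from the target, and $X_B$ is its only closer neighbor. The two pieces are segments in $X_A$ to $\{X_{A\cap B}\}$ and in $X_B$ to $\{X_{B\cap T}\}$. Choosing both by induction proves the claim.

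\emph{The bridge.} Truncate $X$ at a vertex $v$ of $X_{q_0}$, and let $C'$ be the dual polytope. Let $z$ be the new facet and let $t=X_T$, where $T$ is the target of $\Pi$. No facet through $v$ meets $t$, so $z$ and $t$ are at distance at least three. The vertex $v$ lies in $j\ge2$ facets that come from $D$. Order the neighbors of $z$ so that two of these come last. The two prescribed starting vertices then lie in all the facets through $v$ that come from $\Pi$. The facet $z$ meets none of the targets in the claim. So the proof of the claim applies to these starting vertices without change, except in the slab of the first edge. That edge is not a rise, and any segment will do there. This gives the span. The number of vertices of $C'$ is at most that of $D(a,b)$, plus the number of facets of $\Pi$, plus one.

\emph{The excess.} Let $e$ be the last edge of the path. The face $X_e$ is dual to $D(a,b)$. Every vertex of $X$ lies in the section of $\Pi\times f$ for some edge $f$ of $D$. This section is a slab of $\Pi$, or a prism over a slice of $\Pi$, so its number of vertices is bounded in terms of $s$. It meets $X_e$, because $h(f)$ meets $G(\Pi)$ and has no endpoint in $I_{-a}\cup I_b$. Hence the diameter of $X$ exceeds that of $X_e$ by at most a function of $s$. The number of facets minus the dimension is at least as large for $X$ as for its face $X_e$. Since $\ex(D(a,b))\le\ex(C)+1$, the bound on $\ex(C')$ follows.
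\end{proof}

\subsection{The maximal length in polytopes}

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is an $m_0$ such that, for all $d\ge2$ and $m\ge m_0$, some simplicial Hirsch $d$-polytope with at most $d+m$ vertices has a segment between two facets of length at least $U_d(m)^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
If $d\le\sqrt m$, Corollary~\ref{cor:range} gives the length $2^{d-5}m\ge U_d(m)/8$, which suffices because $U_d(m)\ge m$. Assume $d>\sqrt m$. Then $U_d(m)\ge2^{\lfloor\sqrt m\rfloor-1}$. So it is enough to obtain, for every small $\eta>0$ and all large $m$, the length $U_d(m)\,e^{-O(\eta\log(1/\eta))\sqrt m}$ with an absolute implied constant.

Let $\mathcal A$ be the family of subsets of $\{2,\dots,d-1\}$ with sum at most $m$, so that $U_d(m)\le m|\mathcal A|$. Put $k=\lceil\eta\sqrt m\,\rceil$. From each $A\in\mathcal A$ remove the $k$ largest elements, or all elements if there are fewer. Let $\mathcal A'$ be the family of the remaining sets. Their elements are at most $m/k$, hence less than $d':=\min\{d,\lfloor\sqrt m/\eta\rfloor+1\}$. Since $|A|\le\sqrt{2m}$, their sums are at most $(1-\eta/2)m$. There are at most $\binom mi/i!$ sets of $i$ positive integers with sum at most $m$. So the number of possible removed sets is at most
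\begin{equation}\label{eq:removed}
\sum_{i\le k}\frac{m^i}{(i!)^2}\le(k+1)\Big(\frac{e^2m}{k^2}\Big)^k=e^{O(\eta\log(1/\eta))\sqrt m},
\end{equation}
and $|\mathcal A|/|\mathcal A'|$ is bounded by the same quantity.

Let $s=2\lceil\eta^{-4}\rceil$ and $p=\lfloor(d'-5)/(s+2)\rfloor$. For $0\le i<p$, put $j_i=2+i(s+2)$ and $E_i=\{j_i,\dots,j_i+s-1\}$. At most $2p+s+4$ elements of $\{2,\dots,d'-1\}$ lie in no $E_i$. Classify the sets $A\in\mathcal A'$ by the numbers $r_i=|A\cap E_i|$. The largest class gives numbers $r_i$ with
\[
\sum_ir_ij_i\le(1-\eta/2)m\qquad\text{and}\qquad\prod_i\binom s{r_i}\ge\frac{|\mathcal A'|}{2^{2p+s+4}(s+1)^p}.
\]
Starting from a hexagon, apply Proposition~\ref{prop:step} with $r=r_0,\dots,r_{p-1}$. Note that $p=O(\eta^3\sqrt m)$. We obtain a bridge of rank at most $d'-3$ and of span
\[
\lambda\ge\frac{|\mathcal A'|}{2^{s+4}\big(8(s+1)^2\big)^p}=|\mathcal A'|\,e^{-O(\eta^3\log(1/\eta))\sqrt m}.
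\]
Its excess is $O_s(\sqrt m)$, and its number of vertices is at most
\[
\sum_ir_ij_i+4pd'+O_s(\sqrt m)\le\big(1-\eta/2+O(\eta^2)\big)m+O_s(\sqrt m).
\]

Form $D(1,1)$ from this bridge and remove its top, so that $B_1$ becomes a facet. The segment of Lemma~\ref{lem:wrap}, up to the end of its piece anchored at $x$, is the beginning of a segment to this facet. Take the join with a polygon with $O_s(\sqrt m)$ vertices, large enough to make the excess nonpositive. Then take the join with the boundary of a simplex, if needed, to reach dimension $d$. By Remark~\ref{rem:join}, the result is a Hirsch polytope with a segment of length at least $\lambda$ between two facets. For small $\eta$ and large $m$ it has at most $d+m$ vertices.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:sharp} give the first part of Theorem~\ref{thm:sharp-intro}. The following corollary gives the rest.

\begin{corollary}\label{cor:sharp}
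Let $\omega(d,n)$ be the maximal length of a segment in a simplicial $d$-polytope with at most $n$ vertices, and let $m=n-d\to\infty$.
\begin{enumerate}
\item If $m=o(d^2)$, then $\omega(d,n)=\exp\big((\pi/\sqrt3+o(1))\sqrt m\,\big)$.
\item If $n=\lfloor\alpha d^2\rfloor$ with $\alpha>0$ fixed, then $\omega(d,n)=2^{(1-o(1))d}$ if and only if $\alpha\ge1/4$.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to estimate $U_d(m)$. In (1), the upper bound is Corollary~\ref{cor:upper}. The number of partitions of $m$ into distinct parts is $\exp\big((\pi/\sqrt3+o(1))\sqrt m\,\big)$~\cite{HR}. Removing from such a partition its $\lceil\eta\sqrt m\,\rceil$ largest parts, and the part $1$ if present, leaves a set that contributes to~\eqref{eq:U}. By~\eqref{eq:removed}, letting $\eta\to0$ gives the lower bound.

In (2), the sum of a uniformly random subset of $\{2,\dots,d-1\}$ has mean $d^2/4+O(d)$. If $\alpha<1/4$, Hoeffding's inequality shows that only an exponentially small fraction of the terms of~\eqref{eq:U} is nonzero. If $\alpha\ge1/4$, at least half of the subsets of $\{2,\dots,d-4\}$ have sum at most $(d^2-7d+10)/4$, which is less than $m$ for large $d$.
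\end{proof}

\begin{remark}\label{rem:open}
Two gaps remain.
\begin{itemize}
\item For polytopes, Theorem~\ref{thm:sharp} determines only the asymptotics of the logarithm of the maximal length. We do not know whether the precision of Theorem~\ref{thm:normal} can be reached by polytopes, nor whether the polytopes of Theorem~\ref{thm:sharp} can be taken vertex-decomposable.
\item Theorem~\ref{thm:sharp} provides one long segment, while Theorem~\ref{thm:vd} makes all segments between two facets long. For this stronger requirement, Corollaries~\ref{cor:upper} and~\ref{cor:range} show that the extremal length is $m\,2^{\Theta(\min\{d,\sqrt m\})}$ for large $d$ and $m=n-d$. However, we locate the optimal quadratic term in Theorem~\ref{thm:vd-intro} only between $d^2/4$ and $d^2/2$. By Proposition~\ref{prop:ties}, an example beating $d^2/2$ for large $N$ must have ties.
\end{itemize}
\end{remark}

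\end{document}
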